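# A short proof of the source–channel theorem for the finite-field multi-way relay channel, valid for all sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ong, Lechner, Johnson and Kellett determined the minimum source–channel rate of the three-user finite-field multi-way relay channel for three classes of sources and channels, with a separate argument for each class. We prove their formula by one short argument that uses only counting, the union bound and the weak law of large numbers. Each user maps its source block to a random word of a common linear code, and the relay removes the noise from the sum and repeats it. The argument never uses the three hypotheses, so the formula holds for all sources, all non-uniform noise laws and any number of users. We also obtain a strong converse.

## 1. The problem

Let $\mathbb F$ be a field with $q$ elements. All logarithms and entropies are to base $q$.

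There are $L\ge2$ users, numbered $1,\dots,L$, and a relay, numbered $0$. One channel use is
$$
Y_0=X_1+\dots+X_L+N_0,\qquad Y_i=X_0+N_i\quad(1\le i\le L),
$$
where node $d$ sends $X_d\in\mathbb F$ and receives $Y_d\in\mathbb F$. The noise symbols are independent across nodes and time, and independent of the sources. Each $N_d$ has a fixed non-uniform law.

The source $(W_1,\dots,W_L)$ is discrete with an arbitrary joint law. Put
$$
h_i=H(W_1,\dots,W_L\mid W_i),\qquad c_d=1-H(N_d)>0 .
$$
We assume $h_i<\infty$, which is automatic for finite alphabets.

Let $\mathbf W=(\mathbf W_1,\dots,\mathbf W_L)$ consist of $m$ independent copies of the source. User $i$ holds $\mathbf W_i$. An *$(m,n)$ code* uses the channel $n$ times. Each symbol a node sends is a function of its own source block, if it has one, and of the symbols it received earlier. Thus feedback is allowed. Write $\mathbf N_d,\mathbf Y_d\in\mathbb F^n$ for the noise and the output at node $d$. At the end, user $i$ estimates $\mathbf W$ from $(\mathbf W_i,\mathbf Y_i)$. Let $P_e$ be the probability that some user is wrong.

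The *rate* of the code is $n/m$. A rate $\kappa$ is *achievable* if there are codes of rate $\kappa$ with arbitrarily small $P_e$. Let $\kappa^*$ be the infimum of the achievable rates, and let
$$
\Phi=\max_{1\le i\le L}\ \frac{h_i}{\min\{c_0,c_i\}} .
$$
For $L=3$ this is
$$
\Phi=\max_{\text{distinct }i,j,k}\ \frac{H(W_j,W_k\mid W_i)}{\log q-\max\{H(N_0),H(N_i)\}},
$$
which does not depend on the base of the logarithm.

## 2. Previous results and what is new

The main theorem of Ong, Lechner, Johnson and Kellett [1, Theorem 1] states that $\kappa^*=\Phi$ when $L=3$ and one of the following holds.

1. Each of the three numbers $I(W_j;W_k\mid W_i)$ is at most the sum of the other two.
2. One of them, $I(W_j;W_k\mid W_i)$, exceeds the sum of the other two by $\eta>0$, and moreover $h_i\ge\max\{h_j,h_k\}+\eta$ and $c_1=c_2=c_3$.
3. The common information of the sources equals their mutual information. This requires in particular that each pair $W_i,W_j$ have a common function of entropy $I(W_i;W_j)$.

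Their proof imports a cut-set bound, the Slepian–Wolf theorem, and the capacity theorem for independent messages [2]. Cases 1 and 2 each require solving a system of rate inequalities. Case 3 splits the sources into seven subcodes and uses one of two explicit transmission schedules. The general case is left open.

Later work extends these methods.

- Ong, Timo and Johnson [3] and Ong and Timo [4] treat $L$ users. The paper [4] proves $\kappa^*\ge\Phi$ in general, and proves equality when a suitable Slepian–Wolf rate vector exists. It shortens the algebra of Case 1 but still relies on both coding theorems.
- Ong, Johnson and Kellett [5] treat independent messages that are private or shared by pairs of users, with an arbitrary downlink. They use a transmission schedule and a shuffling algorithm.

Correlated sources have also been treated on linear deterministic networks [6] and with orthogonal uplinks [7].

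We prove the following.

> **Theorem.** For every $L\ge 2$ and every source and channel as in Section 1,
> $$\kappa^*=\Phi .$$
> Rates arbitrarily close to $\Phi$ are achievable without feedback at the users. At any fixed rate $\kappa<\Phi$, every sequence of codes with $m\to\infty$ has $P_e\to1$.

Taking $L=3$ gives all three cases of [1, Theorem 1]. The contribution is a proof with no case distinction, no allocation of rates to users, no message splitting and no imported coding theorem. To my knowledge, the equality $\kappa^*=\Phi$ for arbitrary sources is also new, even for three users. The codes of [1] separate source coding from channel coding. That property is not part of the statement of their theorem, and our users decode jointly.

**The idea.** Slepian–Wolf coding gives each user its own rate, and so produces one constraint for each set of users whose blocks might be decoded wrongly. We let all users hash into the *same* vector space, and let the channel add the hashes. A wrong source tuple then collides with the true one with the same probability, whichever of its components are wrong. No rates remain to be allocated.

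**Credit.** The ingredients are classical. Random binning is due to Cover [8], and a sum of random tables is the tabulation hash of Zobrist and of Carter and Wegman [9]. Decoding a sum through a common linear code goes back to Körner and Marton [10] and to Nazer and Gastpar [11], and also underlies [1, 2]. Denoising at a relay appears in Popovski and Yomo [12]. The users decode in the manner of Tuncel [13], as in [7]. The converse is a counting form of the cut-set bound, in the style of Verdú and Han [14]. None of these results is assumed below.

**The one limit theorem we use.** Write $p(w\mid w_i)=\Pr[\mathbf W=w\mid \mathbf W_i=w_i]$ and $p_d(z)=\Pr[\mathbf N_d=z]$. By the weak law of large numbers,
$$
-\tfrac1m\log p(\mathbf W\mid \mathbf W_i)\to h_i,
\qquad
-\tfrac1n\log p_d(\mathbf N_d)\to 1-c_d
\tag{1}
$$
in probability as $m,n\to\infty$.

## 3. Achievability: $\kappa^*\le\Phi$

Fix a rational $\kappa>\Phi$, and choose $\varepsilon>0$ such that
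$$
h_i/\kappa\le \min\{c_0,c_i\}-4\varepsilon\qquad\text{for all } i .
$$
Let $m\to\infty$ through values for which $n=\kappa m$ is an integer. Put $k=\lfloor n(c_0-2\varepsilon)\rfloor$, which is positive for large $n$.

### Likely sets

For each node $d$, and each possible value $v$ of $\mathbf W_i$, define
$$
A_d=\{z\in\mathbb F^n:\ p_d(z)\ge q^{-n(1-c_d+\varepsilon)}\},
$$
$$
T_i(v)=\{w:\ w_i=v,\ \ p(w\mid w_i)\ge q^{-mh_i-n\varepsilon}\}.
$$
Since probabilities sum to one,
$$
q^{-n}|A_d|\le q^{-n(c_d-\varepsilon)},
\qquad
|T_i(v)|\le q^{mh_i+n\varepsilon}\le q^{n(\min\{c_0,c_i\}-3\varepsilon)} .
\tag{2}
$$
Call the outcome *typical* if $\mathbf N_d\in A_d$ for all $d$ and $\mathbf W\in T_i(\mathbf W_i)$ for all $i$. By (1), this has probability $1-o(1)$.

### The code

Choose a matrix $G\in\mathbb F^{n\times k}$. For each user $j$ and each of its source blocks $w_j$, choose a vector $f_j(w_j)\in\mathbb F^k$. All these choices are uniform and independent. Put
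$$
s(w)=f_1(w_1)+\dots+f_L(w_L).
$$
One round uses the uplink $n$ times and then the downlink $n$ times.

1. **User $j$** sends $Gf_j(\mathbf W_j)$. The relay therefore receives $\mathbf Y_0=Gs(\mathbf W)+\mathbf N_0$.
2. **The relay** finds the vector $x$ in the image of $G$ with $\mathbf Y_0-x\in A_0$, and sends $x$.
3. **User $i$** outputs the tuple $w\in T_i(\mathbf W_i)$ with $\mathbf Y_i-Gs(w)\in A_i$.

A node that finds no solution, or more than one, uses a fixed default value.

### The error probability

Consider the events
$$
\begin{aligned}
E_0&:\quad \mathbf N_0-Gu\in A_0\ \text{ for some nonzero }u\in\mathbb F^k,\\
E_i&:\quad \mathbf N_i-G\bigl(s(w)-s(\mathbf W)\bigr)\in A_i\ \text{ for some }w\in T_i(\mathbf W_i)\setminus\{\mathbf W\}.
\end{aligned}
$$
Suppose that the outcome is typical and that none of $E_0,\dots,E_L$ occurs. Then $x=Gs(\mathbf W)$ is the unique solution in step 2. Hence $\mathbf Y_i=Gs(\mathbf W)+\mathbf N_i$, and $w=\mathbf W$ is the unique solution in step 3. So every user is correct.

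To bound the probabilities of these events, fix the sources and the noise, so that only $G$ and the $f_j$ are random. We need two facts.

**(a)** *If $u\ne0$, then $Gu$ is uniform on $\mathbb F^n$.* Indeed, $Gu$ is a linear combination of independent uniform columns with at least one nonzero coefficient.

**(b)** *If $w\ne w'$, then $s(w)-s(w')$ is uniform on $\mathbb F^k$ and independent of $G$.* Indeed, take $j$ with $w_j\ne w'_j$. The uniform vector $f_j(w_j)$ occurs exactly once in the difference, and it is independent of the other terms and of $G$.

By (a), (2) and the union bound,
$$
\Pr[E_0]\le q^k\cdot q^{-n}|A_0|\le q^{-n\varepsilon}.
$$
For $E_i$, take a candidate $w\neq\mathbf W$ and condition on $u=s(w)-s(\mathbf W)$. By (b), $u=0$ with probability $q^{-k}$. For every other value of $u$, the vector $Gu$ is uniform by (a). Hence, by (2) and the union bound,
$$
\Pr[E_i]\le |T_i(\mathbf W_i)|\,\bigl(q^{-k}+q^{-n}|A_i|\bigr)\le q^{1-n\varepsilon}+q^{-2n\varepsilon}.
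$$
We have not conditioned on the relay being correct, so using the same $G$ on both links causes no difficulty.

The error probability of a round, averaged over $G$ and the $f_j$, thus tends to $0$. For each $m$, fix a choice that is at least as good as the average. Its error probability $e_m$ tends to $0$.

### Overlapping the rounds

Fix an integer $B\ge1$. Send $B$ source blocks in $B+1$ slots of $n$ channel uses each, with block $b$ using the uplink in slot $b$ and the downlink in slot $b+1$. Idle nodes send $0$.

This is a $(Bm,(B+1)n)$ code in which the users ignore feedback, and it has $P_e\le Be_m\to0$. So the rate $(1+1/B)\kappa$ is achievable. Letting $B\to\infty$ and $\kappa\downarrow\Phi$ gives $\kappa^*\le\Phi$. ∎

## 4. Converse: $\kappa^*\ge\Phi$

Fix a rate $\kappa<\Phi$. Then there are a user $i$ and a node $d\in\{0,i\}$ with
$$
2\delta:=h_i-\kappa c_d>0 .
$$
Take any $(m,n)$ code with $n=\kappa m$, with feedback allowed. Let $Z$ consist of $\mathbf W_i$ and all the noise blocks other than $\mathbf N_d$.

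**Claim.** *For each value of $Z$, user $i$ decodes correctly for at most $q^n$ values of the pair $(\mathbf W,\mathbf N_d)$.*

*Proof.* Since $\mathbf Y_d$ takes at most $q^n$ values, it suffices to recover the pair from $(Z,\mathbf Y_d)$ whenever user $i$ is correct.

First we recover $\mathbf Y_i$. If $d=i$, it is given. If $d=0$, then $\mathbf Y_0$ determines what the relay sends, and $\mathbf N_i$ is part of $Z$. The decoder of user $i$, applied to $(\mathbf W_i,\mathbf Y_i)$, now gives $\mathbf W$.

Next we run the network forward in time. At each step, $\mathbf W$ and the earlier outputs determine all the inputs. The inputs and $Z$ determine the outputs at all nodes other than $d$, and the output at $d$ is given. So we learn all inputs at all times, and subtraction from $\mathbf Y_d$ gives $\mathbf N_d$. □

Given $Z$, the conditional probability of the realized pair $(\mathbf W,\mathbf N_d)$ is
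$$
\pi=p(\mathbf W\mid\mathbf W_i)\,p_d(\mathbf N_d).
$$
Since $mh_i+n(1-c_d)=n+2\delta m$, statement (1) gives $\Pr[\pi>q^{-n-\delta m}]\to0$. This probability does not depend on the code. By the Claim,
$$
1-P_e\ \le\ \Pr[\pi>q^{-n-\delta m}]+q^n\cdot q^{-n-\delta m}\ \longrightarrow\ 0
\qquad(m\to\infty).
\tag{3}
$$
This is the strong converse.

Finally, suppose that $\kappa$ were achievable, possibly by short codes. For any $r$, take a code of rate $\kappa$ with $P_e<1/(2r)$ and run it $r$ times. The result has rate $\kappa$, source length at least $r$, and $P_e<1/2$. For large $r$ this contradicts (3). Hence $\kappa^*\ge\Phi$, and the Theorem is proved. ∎

## 5. An example outside the earlier theorem

This section is not needed for the proof. Let $q=2$ and $L=3$, and let every $c_d$ equal $c$. Let $W_1,W_2$ be independent fair bits. Let $W_3$ be $W_2$ flipped independently with probability $a\in(0,\tfrac12)$, and let $\beta\in(0,1)$ be the binary entropy of $a$. Then $h_1=h_2=h_3=1+\beta$, so the Theorem gives
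$$
\kappa^*=\frac{1+\beta}{c}.
$$

None of the three conditions of [1] holds.

- Condition 1 fails because $I(W_2;W_3\mid W_1)=1-\beta>0$, while the other two conditional mutual informations vanish.
- Condition 2 fails because the $h_i$ are equal.
- Condition 3 fails because $(W_2,W_3)$ has full support, so every common function of the two is constant, although $I(W_2;W_3)>0$.

The general separation bounds [1, Lemma 2] and [4, Theorem 2] do not reach this rate either. They require source-coding rates with $r_1\ge H(W_1\mid W_2,W_3)=1$ and $r_2+r_3\ge1+\beta$, and with $r_j+r_k\le\kappa c$ for every pair $j\ne k$. These force
$$
\kappa c\ \ge\ r_1+\frac{r_2+r_3}{2}\ \ge\ \frac{3+\beta}{2}\ >\ 1+\beta .
$$
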